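\documentclass[12pt]{article}
\usepackage{amssymb}
\def \Z{{\mathbb Z}}
\def \C{{\mathbb C}}
\def \p{{\mathbb P}}

\begin{document}
\title{Polar triangles and morphisms onto the Fano threefold $V_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Among smooth complex Fano threefolds of Picard number one, morphisms from
index one to index two have an obvious source: double coverings with
anticanonical branch divisor. Whether there are any others was studied by
Amerik (\cite{A1}), in connection with a question of Peternell and the work
of Schuhmann (\cite{S}). The methods of \cite{A1} did not reach the target
$V_5\subset\p^6$, the smooth three-dimensional linear section of $G(1,4)$.

Amerik settled this case in \cite{A2}, for an anticanonically embedded source.
Her proof follows the inverse image of a line as the line becomes special.
It uses Debarre's connectedness theorem (\cite{D}), an analysis of flat limits
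of disjoint conics, and the theorem of Iliev and Schuhmann on tangent scrolls
(\cite{IS}), which is itself proved case by case.

This note gives a short proof of her result, in which the anticanonical
divisor need not be very ample.

\

{\bf Theorem} {\it Let $X$ be a smooth complex Fano threefold with
$Pic(X)=\Z K_X$, and let $f:X\rightarrow V_5$ be a non-constant morphism.
Then $(-K_X)^3=10$ and $f$ has degree two. Thus $X$ is cut out by a quadric
on the cone over $V_5$ in $\p^7$.}

\

Only general lines enter the proof. Suppose that the inverse image of a general
line has $N$ components. A general point $y\in V_5$ lies on three lines, and
there are $N^3$ ways to pick one component over each of them. We show that
monodromy permutes these choices transitively. Consequently every choice
is realized by a point of $f^{-1}(y)$, and
$$N^3\leq \deg f.$$
The Theorem follows by comparing this with the known value of $N$. We use
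neither the classification of Fano threefolds nor any information about lines
on $X$.

\

{\bf 1. Preliminaries: lines on $V_5$ and their inverse images}

\

The threefold $V_5\subset\p^6$ has degree 5, is projectively normal and is an
intersection of quadrics. Its Picard group is generated by ${\cal O}(1)$, and
its canonical bundle is ${\cal O}(-2)$. Write $T$ for its Hilbert scheme of
lines, $l_t$ for the line given by $t\in T$, and
${\cal M}\subset T\times V_5$ for the universal line. We need two classical
facts (\cite{FN} and \cite{Il}, \S 1; both are recalled in \cite{DK},
\S\S 1.2 and 2.2).

\medskip

(a) {\it $T\cong\p^2$, the projection ${\cal M}\rightarrow V_5$ is finite of
degree three, and the normal bundle of a general line is trivial.}

(b) {\it There is a smooth conic $Q\subset T$ such that two distinct lines
$l_s$, $l_t$ meet if and only if $s$ and $t$ are conjugate with respect
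to $Q$.}

\medskip

By a {\it polar triangle} we mean an ordered triple of pairwise conjugate
points of $T-Q$. The three corresponding lines are distinct and
{\it have a common point}. Otherwise, by (b), they would span a plane, and
this plane would lie on every quadric containing $V_5$, hence on $V_5$; but
the degree of a surface in $V_5$ is divisible by 5. (This is a small part of
Mukai's description of $V_5$ by polar triangles, \cite{M}.)

Let $X$ and $f$ be as in the Theorem. Put $d=(-K_X)^3$ and define $m$ by
$f^*{\cal O}(1)={\cal O}_X(-mK_X)$. Since $Pic(X)\cong\Z$, any non-constant
morphism from $X$ to a projective space is finite. So every morphism
$X\rightarrow T$ is constant, while $f$ is finite, surjective and flat, with
$$\deg f=\frac{m^3d}{5}.$$
The curves $f^{-1}(l_t)$ are the fibers of
${\cal S}={\cal M}\times_{V_5}X\rightarrow T$.

Neither of the next two lemmas is new. The first is Schuhmann's count
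(\cite{S}; see also \cite{HM}), and the argument for the second occurs in the
proof of Lemma 3.2 of \cite{A2}.

\

{\bf Lemma 1.1} {\it For a general line $l$, the curve $f^{-1}(l)$ is smooth,
and the number of its components is $N=m^2d/10$.}

\

{\it Proof:} The map ${\cal M}\rightarrow V_5$ is \'etale along the lines with
trivial normal bundle. Hence the part of ${\cal S}$ lying over a dense open
subset of $T$ is \'etale over $X$, and so is smooth. By generic smoothness,
$f^{-1}(l)$ is smooth. Its normal bundle is pulled back from that of $l$, so it
is trivial. For a component $C$, adjunction gives $0<-K_X\cdot C=2-2g(C)$.
Thus $-K_X\cdot C=2$, and $C$ has degree $2m$ over $l$. It follows that
$2mN=\deg f=m^3d/5$, q.e.d.

\

{\bf Lemma 1.2} {\it ${\cal S}$ is irreducible.}

\

{\it Proof:} The triple covering ${\cal M}\rightarrow V_5$ is flat, both
varieties being smooth. So ${\cal S}\rightarrow X$ is finite and flat of
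degree three, and each component of ${\cal S}$ dominates $X$. If there were
several components, one of them would be finite and birational over the smooth
variety $X$, hence isomorphic to it. This would give a morphism
$s:X\rightarrow T$ with $f(x)\in l_{s(x)}$ for all $x$. But $s$ must be
constant, whereas $f(X)$ is not contained in a line, q.e.d.

\

Fix a dense Zariski open set $T_0\subset T-Q$ over which
${\cal S}\rightarrow T$ is smooth. The Stein factorization over $T_0$ gives
a finite \'etale covering
$$p:H\rightarrow T_0$$
of degree $N$. A point $h\in H$ is a component $C_h$ of $f^{-1}(l_{p(h)})$.
By Lemma 1.2, $H$ is connected.

\

{\bf 2. A monodromy argument}

\

In this section we use only that $p$ is a connected finite \'etale covering.
Choose coordinates on $T=\p^2$ in which $Q$ is given by $v\cdot v=0$, for the
standard bilinear form on $\C^3$. Conjugate then means orthogonal. The complex
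sphere
$$\Sigma=\{v\in\C^3\ |\ v\cdot v=1\}$$
is an \'etale double covering of $T-Q$. It is simply-connected, since it
deformation retracts onto the real 2-sphere. We view the smooth irreducible
variety $G=SO_3(\C)$ as the set of orthonormal frames
$(v_1,v_2,v_3)\in\Sigma^3$ of determinant one. The three projections
$G\rightarrow\Sigma$ are surjective submersions.

\

{\bf Lemma 2.1} {\it Let $U\subset\Sigma$ be a dense Zariski open set, and put
$G_U=G\cap U^3$. Then the natural map $\pi_1(G_U)\rightarrow\pi_1(U)^3$ is
surjective.}

\

{\it Proof:} The set $G_U$ is Zariski open and dense in $G$, so it is
connected. Let $I$ be the image of its fundamental group, and let
$$J=\{\gamma\in\pi_1(U)\ |\ (\gamma,1,1)\in I\}.$$
Cyclic permutations of the three vectors preserve $G$, so it suffices to prove
that $J=\pi_1(U)$.

Let $c:G\rightarrow\Sigma$ be the first projection. Each of the other two
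projections maps the fiber $c^{-1}(v)$ isomorphically onto the ``equator''
$\Sigma\cap v^{\perp}\cong\C^*$. An equator is an irreducible curve and
determines $v$ up to sign, and $\Sigma-U$ contains only finitely many
irreducible curves. Therefore:

\medskip

$(*)$ {\it for all but finitely many $v\in\Sigma$, there is a frame
$(v,v_2,v_3)\in G$ with $v_2,v_3\in U$.}

\medskip

In particular, the image of the submersion $c:G_U\rightarrow U$ is the
complement of a finite set. Its non-empty fibers are Zariski open in $\C^*$,
hence connected. Such a map is surjective on fundamental groups: move a loop
off the finite set, lift it piecewise by local sections, and join the pieces
inside the fibers. So $I$ projects onto the first factor, and therefore $J$ is
a normal subgroup of $\pi_1(U)$.

Since $\Sigma$ is smooth and simply-connected, $\pi_1(U)$ is normally generated
by small loops around the irreducible curves $\Gamma\subset\Sigma-U$, one loop
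for each curve. Take a general point $v$ of such a curve $\Gamma$, a frame
$(v,v_2,v_3)$ as in $(*)$, and a local analytic section $\sigma$ of
$c:G\rightarrow\Sigma$ through this frame. Let $\gamma$ be a sufficiently small
loop around $\Gamma$ at $v$. The second and third components of
$\sigma\circ\gamma$ stay in small balls around $v_2$ and $v_3$, contained
in $U$. So $\sigma\circ\gamma$ is a loop in $G_U$ whose projections are
$\gamma$ and two loops contractible in $U$. Joining it to the base point, we see
that $J$ contains a conjugate of $\gamma$. As this holds for every $\Gamma$ and
$J$ is normal, $J=\pi_1(U)$, q.e.d.

\

Consider now the closed subvariety
$$Z=\{(h_1,h_2,h_3)\in H^3\ |\ (p(h_1),p(h_2),p(h_3))
\mbox{ is a polar triangle}\}$$
of $H^3$, and let $\tau$ be its involution exchanging $h_1$ and $h_2$.

\

{\bf Corollary 2.2} {\it There is a non-empty irreducible closed subset
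$Z_0\subset Z$ such that $Z=Z_0\cup\tau(Z_0)$.}

\

{\it Proof:} Let $U\subset\Sigma$ be the inverse image of $T_0$, and let $H'$
be a connected component of $H\times_{T_0}U$. It is a finite \'etale covering
of both $H$ and $U$. By Lemma 2.1, the inverse image of $G_U$ under the
connected covering $(H')^3\rightarrow U^3$ is connected. It is also smooth, so
it is irreducible. Let $Z_0\subset Z$ be its image under the finite map
$(H')^3\rightarrow H^3$.

Given $z\in Z$, lift it to $(H')^3$. The image of the lift in $U^3$ is an
orthonormal frame. If its determinant is $1$, then $z\in Z_0$; if it is $-1$,
then $\tau(z)\in Z_0$, q.e.d.

\

{\bf 3. Proof of the Theorem}

\

{\bf Proposition 3.1} {\it For every $(h_1,h_2,h_3)\in Z$, the curves
$C_{h_1}$, $C_{h_2}$, $C_{h_3}$ have a common point. Consequently
$N^3\leq\deg f$.}

\

{\it Proof:} Let $W\subset Z$ be the set of triples whose curves have a common
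point. It is invariant under $\tau$, and it is Zariski closed because $X$ is
projective.

Take any polar triangle $(t_1,t_2,t_3)$ with vertices in $T_0$, and let $y$ be
the common point of its three lines. A point of $f^{-1}(y)$ lies on exactly one
component of each curve $f^{-1}(l_{t_i})$. This defines a map
$$f^{-1}(y)\longrightarrow p^{-1}(t_1)\times p^{-1}(t_2)\times p^{-1}(t_3),
\eqno(1)$$
whose image is the fiber of $W$ over our triangle. As $f^{-1}(y)$ is not empty,
$W$ maps onto the variety of polar triangles with vertices in $T_0$. Since $Z$
is finite over this variety, $\dim W=\dim Z$. By Corollary 2.2, $W$ contains
$Z_0$ or $\tau(Z_0)$, and by invariance it contains both. So $W=Z$.

The map (1) is therefore surjective. Its target has $N^3$ elements and its
source has at most $\deg f$, q.e.d.

\

{\it Proof of the theorem:} By Lemma 1.1 and Proposition 3.1,
$$\left(\frac{m^2d}{10}\right)^3\leq\frac{m^3d}{5},
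\qquad\mbox{that is,}\qquad m\,(md)^2\leq 200.$$
Since $N$ is an integer, both 2 and 5 divide $m^2d$, and so 10 divides $md$.
The inequality then forces $md=10$ and $m\leq 2$. Moreover $d$ is even, by the
Riemann--Roch formula $\chi({\cal O}_X(-K_X))=d/2+3$. Hence $m=1$, $d=10$ and
$\deg f=2$.

By the Hurwitz formula, the branch divisor of the double covering $f$ belongs
to $|{\cal O}_{V_5}(2)|$. It is therefore cut out by a quadratic form
$q(x_0,\dots,x_6)$, and $X$ is the subvariety $x_7^2=q(x_0,\dots,x_6)$ of the
cone over $V_5$ in $\p^7$, q.e.d.

\

{\bf 4. Concluding remarks}

\

The covering $p$ already plays a role in \cite{A2}, and Remark 1.3 there points
out that the equality $N=1$ would give the Theorem. Monodromy is used in
Proposition 2.7 of that paper and in its erratum, in the residual cases where
$p$ has been shown to be unramified outside $Q$. The new ingredient here is
Lemma 2.1, which makes it unnecessary to know where $p$ ramifies.

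The index of $X$ was not used in proving $N^3\leq\deg f$. Once $f$ is known to
be finite, the Picard number is needed only in Lemma 1.2. The inequality thus
holds for every finite morphism from a smooth projective threefold onto $V_5$
which does not factor through ${\cal M}$, with $N$ the number of components
over a general line. The exception is necessary: in the example $X={\cal M}$ of
Peternell and Sommese (\cite{PS}), one has $N=2$ and $\deg f=3$.

\begin{thebibliography}{HM}

\bibitem[A1]{A1} E. Amerik, Maps onto certain Fano threefolds, Doc. Math. 2
(1997), 195--211.

\bibitem[A2]{A2} E. Amerik, Some remarks on morphisms between Fano threefolds,
Doc. Math. 9 (2004), 471--486; Erratum, Doc. Math. 10 (2005), 367--368.
Numbering as in arXiv:math/0405187.

\bibitem[D]{D} O. Debarre, Th\'eor\`emes de connexit\'e pour les produits
d'espaces projectifs et les grassmanniennes, Amer. J. Math. 118 (1996),
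1347--1367.

\bibitem[DK]{DK} A. Dubouloz, T. Kishimoto, Cylinders in Mori fiber spaces:
forms of the quintic del Pezzo threefold, Ann. Inst. Fourier 69 (2019),
2377--2393. Title and numbering as in arXiv:1805.05679.

\bibitem[FN]{FN} M. Furushima, N. Nakayama, The family of lines on the Fano
threefold $V_5$, Nagoya Math. J. 116 (1989), 111--122.

\bibitem[HM]{HM} J.-M. Hwang, N. Mok, Finite morphisms onto Fano manifolds of
Picard number 1 which have rational curves with trivial normal bundles,
J. Algebraic Geom. 12 (2003), 627--651.

\bibitem[Il]{Il} A. Iliev, The Fano surface of the Gushel threefold,
Compositio Math. 94 (1994), 81--107.

\bibitem[IS]{IS} A. Iliev, C. Schuhmann, Tangent scrolls in prime Fano
threefolds, Kodai Math. J. 23 (2000), 411--431.

\bibitem[M]{M} S. Mukai, Fano 3-folds, in: Complex projective geometry
(Trieste, 1989/Bergen, 1989), London Math. Soc. Lecture Note Ser. 179 (1992),
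255--263.

\bibitem[PS]{PS} Th. Peternell, A.J. Sommese, Ample vector bundles and
branched coverings II, arXiv:math/0211220.

\bibitem[S]{S} C. Schuhmann, Morphisms between Fano threefolds,
J. Algebraic Geom. 8 (1999), 221--244.

\end{thebibliography}
\end{document}
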